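# The colouring gap of claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chromatic number of a claw-free graph can be $6/5$ times its fractional chromatic number, however large the latter is. We show that this is asymptotically the worst case: every claw-free graph $G$ satisfies $\chi(G)\le(6/5+o(1))\chi_f(G)$.

## 1. Introduction

To colour a graph is to cover its vertices by stable sets. Allowing fractions of stable sets turns the chromatic number $\chi$ into the fractional chromatic number $\chi_f$. Kneser graphs show that $\chi$ is not bounded by any function of $\chi_f$ [Lo78]. In well-structured classes the two parameters are much closer, which leads to the following problem.

**Colouring Gap**
*Instance:* a class of graphs.
*Question:* what is the least $\gamma$ such that $\chi\le(\gamma+o(1))\chi_f$ on this class, as $\chi_f\to\infty$?

Kahn [Ka96] proved that line graphs of multigraphs have gap $1$. The Goldberg–Seymour conjecture, proved by Chen, Jing and Zang [CJZ25], is a sharp form of this result. Niessen and Kind [NK00] showed that $\chi=\lceil\chi_f\rceil$ for circular interval graphs. King and Reed [KR13] proved that quasi-line graphs have gap $1$, and pointed out that this fails for *claw-free* graphs (graphs with no induced $K_{1,3}$). The standard example is the following.

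**Observation 1.1.** The complete join of $m$ cycles of length five is claw-free and has $\chi=3m$ and $\chi_f=5m/2$.

The guess that $6/5$ is the right constant is not ours. To our recollection it goes back to King and Reed (see [Ki09, KR13]). The general upper bounds we know of are far from it. For instance, Chudnovsky and Seymour [CS10] proved $\chi\le2\omega$ for connected claw-free graphs with stability number at least three, which gives only $\gamma\le2$. King and Reed [KR13] also announced an asymptotic result for stability number at least four, but we know of no published proof.

**Motivation.** On claw-free graphs $\chi_f$ is computable in polynomial time [GLS81, Mi80], whereas computing $\chi$ is NP-hard [Ho81]. The gap measures how good this lower bound is.

Our starting point is the method that Fiala, Kamiński, Lidický and Paulusma [FKLP10] used for induced paths. They simplify homogeneous pairs of cliques, decompose the graph into strips, replace the strips by pieces of a line graph, and apply a theorem on line graphs. King and Reed [KR13] coloured quasi-line graphs in a similar way. Here the method must handle strips that are not interval graphs. It also says nothing about graphs of stability number three, which need a separate argument.

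**Our Results and Paper Organization.** Section 2 collects definitions and the results we quote. Section 3 states our main result, that the gap of claw-free graphs is exactly $6/5$, and reduces it to two theorems. Section 4 proves the first: if the stability number is at least four and there is no clique cutset, then $\chi-\chi_f$ is bounded by an absolute constant. Section 5 proves the second, which treats stability number at most three. Section 6 lists open problems.

## 2. Preliminaries

Graphs are finite and simple, and multigraphs are loopless. We write $\alpha$ for the stability number. A *triad* is a stable set of size three, and $\nu(G)$ is the largest number of disjoint triads in $G$. A *clique cutset* is a possibly empty clique whose deletion leaves a disconnected graph.

Given nonnegative weights on stable sets, the *load* of a vertex is the total weight of the sets containing it. A *fractional colouring* has all loads equal to $1$, and $\chi_f$ is the least total weight of one. A *fractional triad packing* uses only triads and has all loads at most $1$.

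We use König's matching and edge-colouring theorems. We also use the total unimodularity of interval matrices, of incidence matrices of bipartite multigraphs, and of incidence matrices of a union of two laminar families; see [Sc03].

In a *trigraph*, two vertices are *strongly adjacent*, *strongly antiadjacent* or *semiadjacent*, and the semiadjacent pairs are disjoint. Semiadjacent pairs count as both adjacent and antiadjacent. A triad of a trigraph consists of three pairwise antiadjacent vertices.

A *thickening* replaces each vertex $v$ by a nonempty clique $I(v)$. Strongly adjacent pairs become complete to each other, strongly antiadjacent pairs become anticomplete, and semiadjacent pairs may be joined arbitrarily. We need three kinds of trigraph.

- In a *line trigraph*, the vertices are the edges of a graph. Two are adjacent exactly when they share an end, and may be semiadjacent only if that end has degree two.
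- In a *circular interval trigraph*, the vertices are points of a circle with a family of arcs, no two of which share an end. Two vertices are adjacent exactly when some arc contains both. They may be semiadjacent only if they are the ends of the only such arc. *Linear interval trigraphs* are defined likewise on a line. Without semiadjacent pairs we get circular and linear interval graphs.
- In an *antiprismatic* trigraph, each vertex outside a triad is strongly adjacent to two vertices of the triad and strongly antiadjacent to the third.

Let $G$ be a thickening. For each semiadjacent pair $uv$, choose a largest clique $K$ of $G[I(u)\cup I(v)]$ and put $\mu_{uv}=|I(u)|+|I(v)|-|K|$. Delete the edges between $I(u)$ and $I(v)$ that are not inside $K$. Call the result $G^\circ$. Each $I(v)$ splits into at most two cliques of twins of $G^\circ$, which we call *atoms*. This is the skeletal reduction of King and Reed [KR15], which refines one in [CO07].

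**Lemma 2.1.** Disjoint stable sets of $G^\circ$ can be turned into disjoint stable sets of $G$ by permuting the vertices inside each $I(v)$. If the trigraph is a circular or linear interval trigraph, then $G^\circ$ is a circular or linear interval graph, respectively, in which each $I(v)$ is consecutive.

*Proof.* By König's theorem, $G$ has $\mu_{uv}$ disjoint non-edges between $I(u)$ and $I(v)$. A stable set of $G^\circ$ meeting both cliques contains one of the $\mu_{uv}$ vertices outside $K$. So we can move all such sets onto these non-edges.

For the second statement, order $I(u)$ and $I(v)$ so that the vertices of $K$ face the inside of the arc with ends $u,v$. Replace this arc by up to three arcs: one omitting $I(u)$, one omitting $I(v)$, and one from the first to the last vertex of $K$ if $K$ meets both. ∎

A graph $G$ is a *composition of strips* if there is a multigraph with the following properties.

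- The sets $F_e$, one for each of its edges $e$, partition $V(G)$.
- For $e=xy$, the set $F_e$ contains cliques $X_e$ and $Y_e$, its *ends* at $x$ and at $y$.
- The ends at each vertex together form a clique of $G$, and every edge of $G$ between different sets $F_e$ lies in one of these cliques.

We call $(G[F_e],X_e,Y_e)$ a *strip*. The next two theorems are weakened forms of Theorems 7.2 and 4.1 of Chudnovsky and Seymour [CS08]. Each item is read off from their definition of the class named.

**Theorem 2.2 ([CS08]).** Let $G$ be claw-free, with $\alpha(G)\ge4$ and no clique cutset. Then $G$ is a thickening of a circular interval trigraph or a composition of strips $(F,X,Y)$. Each strip is a single vertex forming both ends, or a thickening of one of the following, with $X$ and $Y$ unions of sets $I(v)$.

- ($\mathcal Z_1$) A linear interval trigraph, with $X$ initial and $Y$ final.
- ($\mathcal Z_2$) A trigraph formed by three strong cliques $\{a_i\}$, $\{b_i\}$, $\{c_i\}$, with some vertices possibly absent. For $i\ne j$, the pair $a_ib_j$ is strongly antiadjacent, and $c_ia_j,c_ib_j$ are strongly adjacent. Each $a_ib_i$ is adjacent, and $c_ia_i,c_ib_i$ are antiadjacent. At most three pairs are semiadjacent. The ends come from $\{a_i\}$ and $\{b_i\}$.
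- ($\mathcal Z_3$) A line trigraph of a graph that has a path $h_1\cdots h_5$, with $h_1,h_5$ of degree one and every edge meeting $\{h_2,h_3,h_4\}$. The pair $h_2h_3,h_3h_4$ is made antiadjacent, and $h_1h_2,h_4h_5$ are deleted. The ends come from the edges at $h_2$ and at $h_4$.
- ($\mathcal Z_4,\mathcal Z_5$) A trigraph with at most $13$ vertices.

The other outcomes in [CS08] have $\alpha\le3$, or contain a strip with only one end and hence a clique cutset.

**Theorem 2.3 ([CS08]).** Let $G$ be claw-free with $V(G)$ partitioned into three cliques. Then $V(G)$ can be partitioned into parts so that every triad lies in one part. Each part, with its three cliques, is a thickening of one of the following.

- ($\mathcal{TC}_1$) A line trigraph of a bipartite graph, one side of which consists of three vertices of degree at least three. The cliques are the stars at these vertices.
- ($\mathcal{TC}_2$) A circular interval trigraph, with the three cliques on disjoint arcs of the circle.
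- ($\mathcal{TC}_4$) An antiprismatic trigraph.
- ($\mathcal{TC}_3,\mathcal{TC}_5$) A trigraph with two vertices, in different cliques, that meet every triad.

In the notation of [CS08], the two vertices are $a_0,b_0$ for $\mathcal{TC}_3$, and $v_2,v_8$ or $v_2,v_7$ for the two families in $\mathcal{TC}_5$.

**Theorem 2.4 ([NK00]).** Every circular interval graph has $\chi=\lceil\chi_f\rceil$.

**Theorem 2.5 ([CJZ25]).** A multigraph of maximum degree $\Delta$ has an edge-colouring with $\max\{\Delta+1,\lceil\Gamma\rceil\}$ colours. Here $\Gamma$ is the maximum of $|E(U)|/\lfloor|U|/2\rfloor$ over vertex sets $U$ of size at least two, and $E(U)$ is the set of edges inside $U$.

## 3. Our Main Result

**Theorem 3.1.** For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every claw-free graph $G$ satisfies
$$\chi(G)\le\left(\tfrac65+\varepsilon\right)\chi_f(G)+C_\varepsilon .$$

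By Observation 1.1, the constant $6/5$ cannot be lowered. We derive Theorem 3.1 from the next two results.

**Theorem 3.2.** There is a constant $C$ such that $\chi(G)\le\chi_f(G)+C$ for every claw-free graph $G$ with $\alpha(G)\ge4$ and no clique cutset.

**Theorem 3.3.** Every $n$-vertex claw-free graph $G$ with $\alpha(G)\le3$ satisfies $\chi(G)\le\frac65\chi_f(G)+o(n)$.

*Proof of Theorem 3.1.* Pass to a minimal induced subgraph with the same chromatic number. This does not increase $\chi_f$, and the subgraph has no clique cutset. If it has $\alpha\ge4$, apply Theorem 3.2. Otherwise it has at most $3\chi_f$ vertices, and Theorem 3.3 applies. ∎

**Corollary 3.4.** Theorem 3.1 also holds for weighted colouring, where each vertex $v$ must be covered a prescribed integer number $w(v)$ of times.

*Proof.* Replacing each $v$ by a clique of $w(v)$ twins creates no claw. ∎

## 4. The Proof of Theorem 3.2

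Fix an optimal fractional colouring $y$ of $G$ and put $k=\lceil\chi_f(G)\rceil$. For a strip $(F,X,Y)$, let $t$ be the weight of the sets that meet both $X$ and $Y$. The sets meeting $X\cup Y$ then have weight $|X|+|Y|-t\le k$. The *overlap* of a colouring of $F$ is the number of colours used on both $X$ and $Y$.

**Step 1. Reduce to a composition of strips.**
Apply Theorem 2.2. If $G$ is a thickening of a circular interval trigraph, then Lemma 2.1 and Theorem 2.4 give $\chi(G)\le\chi(G^\circ)\le k$. So assume that $G$ is a composition of strips.

**Step 2. Colour each strip with nearly the right overlap.**
For an absolute constant $c$, each strip has a colouring with at most $k+c$ colours whose overlap $r$ satisfies
$$t-c\le r\le t. \tag{1}$$
This is trivial for a single vertex. For the other strips, Lemmas 4.1 and 4.2 give such a colouring of $F^\circ$. Lemma 2.1 transfers it to $F$ without changing the overlap.

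**Step 3. Replace the strips by a line graph.**
Lemma 4.3 combines these colourings and gives $\chi(G)\le k+2c+1$. This proves Theorem 3.2.

We now supply the three lemmas.

**Lemma 4.1.** If $F$ has type $\mathcal Z_1$, then $F^\circ$ has a $k$-colouring with overlap $\lfloor t\rfloor$.

*Proof.* Let $\rho(v)$ be the weight of the sets that contain $v$ and meet $X$. Then $0\le\rho\le1$, $\rho=1$ on $X$, and $\rho(Y)=t$. Every maximal clique $Q$ of $F^\circ$ satisfies
$$\rho(Q)\le|X|,\qquad |Q|-\rho(Q)\le k-|X|.$$
The sets $Q$ and $Y$ are intervals. So these constraints, with $\rho(Y)=t$ relaxed to $\lfloor t\rfloor\le\rho(Y)\le\lceil t\rceil$, define an integral polytope. Since it contains $\rho$, one of its vertices is the indicator of a set $R\supseteq X$ with $|R\cap Y|=\lfloor t\rfloor$.

Interval graphs are perfect. We may therefore colour $R$ with $|X|$ colours and the rest with $k-|X|$ other colours. The overlap is $|R\cap Y|$. ∎

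**Lemma 4.2.** There is a constant $c$ such that, if $F$ has type $\mathcal Z_2,\dots,\mathcal Z_5$, then $F^\circ$ has a colouring with at most $k+c$ colours satisfying (1).

*Proof.* We partition the atoms in two ways: into cliques $Q_1,\dots,Q_m$ with $m\le26$, and into any number of *groups*. We require three properties.

- $X$ and $Y$ are unions of cliques $Q_i$.
- Each group has at most four atoms, which can be split into two cliques.
- For $i\ne j$, the pairs $u\in Q_i$, $v\in Q_j$ with $u,v$ in different groups are either all adjacent or all non-adjacent.

To *isolate* an atom is to make it both a clique $Q_i$ and a group by itself. For $\mathcal Z_4$ and $\mathcal Z_5$, isolate all atoms. For $\mathcal Z_2$, isolate the atoms of each index that carries a semiadjacent pair. Divide the others into cliques by letter and into groups by index. For $\mathcal Z_3$, isolate the atoms of the edges inside $\{h_2,h_3,h_4\}$. Divide the others into cliques by their end in this set and into groups by their other end. In each case the three properties hold.

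The *type* of a stable set is the set of indices $i$ for which it meets $Q_i$. Its *pattern* is the family of types of its nonempty intersections with the groups. These types are disjoint, so the number of patterns is bounded. Let $y(\pi)$ be the weight of the sets whose trace on $F$ has pattern $\pi$. Keep only nonempty patterns with $y(\pi)>0$.

Take a variable $x(\pi,S)\ge0$ whenever $S$ is a set of pairwise non-adjacent atoms in one group whose type belongs to $\pi$. Impose these constraints:

1. For each atom $A$, the variables with $A\in S$ sum to $|A|$.
2. For each $\pi$ and each $\sigma\in\pi$, the $x(\pi,S)$ with $S$ of type $\sigma$ sum to $y(\pi)$.
3. For each $\pi$ and each group, the $x(\pi,S)$ with $S$ in that group sum to at most $y(\pi)$.

The colouring $y$ gives a solution. Let $x$ be a vertex of this polytope, and put $N=\sum_\pi|\pi|$. There are $N$ constraints of the second kind. They imply that at most $N$ constraints of the third kind are tight.

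The first kind defines a product of polytopes, one for each group. Each factor is integral, being a bipartite matching system with integer demands. The point $x$ lies in a face of the product of dimension at most $2N$. Hence $x$ is integral on all but at most $2N$ groups. (This is the usual Shapley–Folkman argument.)

Round $x$ down. For each variable, take $\lfloor x(\pi,S)\rfloor$ *pieces*, each with one vertex from every atom of $S$, and all disjoint. The number of unused vertices is at most an absolute constant $c'$.

For each $\pi$, regard its pieces as edges of a bipartite multigraph between the types in $\pi$ and the groups. The degrees are at most $y(\pi)$, so the edges split into $\lfloor y(\pi)\rfloor$ matchings. The pieces in a matching have different types and lie in different groups. Some stable set has pattern $\pi$, so the third property shows that their union is stable. Give each unused vertex a new colour.

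We have used at most $k+c'$ colours, and the overlap is at most $t+c'$. At most $|X|+|Y|-t+c'$ colours appear on $X\cup Y$, so the overlap is at least $t-c'$. While it exceeds $t\ge|X\cap Y|$, some shared colour appears on $X\setminus Y$, and we give that vertex a new colour. This happens at most $c'$ times, so $c=2c'+1$ works. ∎

**Lemma 4.3.** If every strip has a colouring with at most $k+c$ colours satisfying (1), then $\chi(G)\le k+2c+1$.

*Proof.* Build a multigraph $M$ from the multigraph of the composition. Replace each edge $xx'$, with strip $(F,X,Y)$, by a new vertex $z$ together with

- $r$ edges $xx'$,
- $|X|-r$ edges $xz$,
- $|Y|-r$ edges $x'z$.

An old vertex has degree at most $\omega(G)\le k$. A new vertex has degree at most $|X|+|Y|-r\le k+c$.

Each stable set of $G$ defines a matching. For each strip, take $xx'$ if the set meets both ends, $xz$ if it meets only $X$, and $x'z$ if it meets only $Y$. So with the real multiplicities $t$, $|X|-t$, $|Y|-t$, every vertex set $U$ spans at most $k\lfloor|U|/2\rfloor$ edges.

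Replacing $t$ by $r$ adds at most $c$ edges for each new vertex in $U$, and no others. If $U$ spans an edge, it contains at most $|U|-1\le2\lfloor|U|/2\rfloor$ new vertices. Thus $\Gamma\le k+2c$, and Theorem 2.5 gives an edge-colouring of $M$ with $k+2c+1$ colours.

The edges replacing a strip show $|X|$ colours at $x$ and $|Y|$ colours at $x'$, with exactly $r$ in common. Rename the colours of the strip so that $X$ and $Y$ receive these two sets. The ends at any one vertex now have disjoint sets of colours, so $G$ is properly coloured. ∎

## 5. The Proof of Theorem 3.3

Let $H$ be the complement of $G$. **Until Lemma 5.4, adjacency refers to $H$.** Triads of $G$ are triangles of $H$, and our task is to cover $H$ by few cliques. The graph $H$ has no $K_4$. Since $G$ is claw-free,
$$\text{every vertex outside a triangle has a neighbour in it.}\tag{2}$$

A sequence of disjoint triangles $T_1,\dots,T_L$ is *sliding* if each $T_i$ splits into an edge $e_i$ and a vertex $z_i$ so that $e_i\cup\{z_j\}$ is a triangle whenever $i<j$.

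The plan is to separate a rigid part of $H$, which is a chain of small blocks. Outside it, almost all triangles slide and can be treated as edges. Inside it, we pack enough triangles and cover the remainder by edges.

Fix a small $\varepsilon>0$ and a power of two $b\ge1/\varepsilon$. Put
$$s=\lceil1/\varepsilon\rceil,\qquad\lambda=\lceil b/\varepsilon\rceil,\qquad h=\lceil2\lambda b^2/\varepsilon^2\rceil,\qquad L=sh.$$
Let $n$ be large in terms of $\varepsilon$. All constants hidden by $O(\cdot)$ are absolute. We prove that $\chi(G)\le\frac65\chi_f(G)+O(\varepsilon n)$.

**Step 1. Split off the rigid part.**
By Lemma 5.2, we can delete at most $5\varepsilon n$ vertices and partition the rest into a set $W$ and *blocks* $K_1,\dots,K_q$, with $q\le2/\varepsilon$, so that the following hold.

- **(a)** Each $K_i$ has at most $\varepsilon n$ vertices and is split into sets $K_i^\ell$, $\ell\in\mathbb Z_3$, that are stable in $H$. For $i<j$, the neighbours in $K_j$ of each vertex of $K_i^\ell$ are exactly the vertices of $K_j^{\ell+1}$.
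- **(b)** Every remaining triangle lies in $W$ or in one block. Every vertex of a block lies in a triangle of that block.
- **(c)** Any $\varepsilon n$ disjoint triangles in $W$ include a sliding sequence of length $L$.
- **(d)** If $u\in W$ has a neighbour in $K_i^\ell$, then $u$ is complete to $\bigcup_{j>i}K_j^\ell$ or to $\bigcup_{j<i}K_j^\ell$.

**Step 2. Simplify the fractional colouring.**
Take a basic optimal fractional colouring of the remaining graph. It uses at most $n$ sets. Round its weights down to multiples of $1/b$, and restore the loads with singletons. Regard the result as a list of sets of weight $1/b$ each, with repetitions, in which every vertex occurs $b$ times.

Remove sliding sequences of length $L$ from the listed triangles in $W$ for as long as possible. By (c), fewer than $3\varepsilon n$ vertices suffice to meet all listed triangles left in $W$. These triangles therefore weigh less than $3\varepsilon n$. Replace each of them by three singletons.

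Cut each removed sequence into $s$ segments of length $h$. For $j<s$, the edges $e_i$ of segment $j$ and the vertices $z_i$ of segment $j+1$ form a *bin*. Any edge of a bin forms a triangle with any vertex of that bin. Return the edges of the last segment to the list as pairs, and the vertices $z_i$ of the first segment as singletons.

Let $\tau_i$ be the weight of the listed triangles in $K_i$, and put $w_1=\sum_i\tau_i$. Let $w_2$ be the weight of the pairs and singletons that meet a block. Let $w_3$ be the weight of the pairs, singletons and bin edges inside $W$. The three modifications above add at most $3\varepsilon n$, $6\varepsilon n$ and $\varepsilon n$, so
$$w_1+w_2+w_3\le\chi_f(G)+10\varepsilon n.\tag{3}$$

**Step 3. Cover $W$.**
A *request* of type $(i,\ell,+)$ asks for a vertex of $\bigcup_{j>i}K_j^\ell$. One of type $(i,\ell,-)$ asks for a vertex of $\bigcup_{j<i}K_j^\ell$. Both are *addressed* to $K_i^\ell$. By (d), each listed pair $uv$ with $u\in W$ and $v\in K_i^\ell$ can be replaced by a request at $u$, addressed to $K_i^\ell$, such that any vertex fulfilling it is adjacent to $u$.

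Form a multigraph $M$ on $W$, in which we allow half-edges. Its edges are the pairs in $W$ and the bin edges. Its half-edges are the singletons, the bin vertices and the requests. Every vertex has degree $b$.

Divide the edges and half-edges into *kinds*: two for each bin (its edges and its vertices), one for each type of request, one for the pairs, and one for the singletons. The number $d$ of kinds is at most $bn/h+6q+2\le2bn/h$.

Lemma 5.3 gives a family $\mathcal C$ of edges, half-edges and triangles of $M$ with these properties.

- **(i)** It covers all but $O(\varepsilon n)$ vertices of $W$.
- **(ii)** It has at most $\frac65|E(M)|/b+O(\varepsilon n)$ edges and triangles. Here $E(M)$ does not include half-edges.
- **(iii)** For a kind $Z$ of half-edges, put $\delta_Z=\bigl||\mathcal C\cap Z|-|Z|/b\bigr|$. For a kind of edges, put $\delta_Z=\max\{0,|Z|/b-|\mathcal C\cap Z|\}$. Then $\sum_Z\delta_Z=O(\varepsilon n)$.

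Each edge, triangle, singleton and request in $\mathcal C$ starts a clique of our cover. Add the bin vertices in $\mathcal C$ to distinct edges of $\mathcal C$ from the same bin. By (iii), this is possible for all but $O(\varepsilon n)$ of them.

**Step 4. Cover the blocks.**
By Lemma 5.4, we can choose $t_i$ disjoint triangles in $K_i$, where
$$\frac{6\tau_i-|K_i|}5-1\le t_i\le\tau_i.\tag{4}$$
Add them to the cover. Then create further requests.

- A listed singleton in $K_i^\ell$ becomes a lone request $(i,\ell,+)$.
- A listed pair between $K_i^\ell$ and $K_j^{\ell+1}$ has $i\le j$ by (a). It becomes a couple of requests $(i,\ell,-)$ and $(j,\ell+1,+)$.
- For each $i$ and $\ell$, add weight $(\tau_i-t_i)/2$ of couples $(i,\ell,-)$ and $(i,\ell+1,+)$.

By (a), any two vertices that fulfil a couple are adjacent. Including the requests in $M$, the total weight addressed to $K_i^\ell$ is exactly $|K_i^\ell|-t_i$. This is the number of its uncovered vertices.

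For each type of lone request and of couple, round the total weight down to an integer and start that many cliques. From $M$, keep only the requests in $\mathcal C$. By (iii), after discarding $O(\varepsilon n)$ requests we can assign the others to distinct uncovered vertices of the sets they are addressed to. Only $O(\varepsilon n)$ uncovered block vertices receive no request.

Fix $\ell$, and list in block order the vertices that were assigned a request of type $(\cdot,\ell,+)$. Move each of these requests $\lceil\varepsilon n\rceil$ places forward in the list, discarding those that fall off the end. Each surviving request lands in a later block, so it is fulfilled. Move the requests of type $(\cdot,\ell,-)$ backward in the same way. Add each vertex to the clique of the request it fulfils. This leaves at most $6\lceil\varepsilon n\rceil$ more vertices uncovered.

**Step 5. Count the cliques.**
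Cover the $O(\varepsilon n)$ deleted or uncovered vertices by singletons. By (ii) and (iii), the total number of cliques is at most
$$\tfrac65w_3+w_2+\sum_i\Bigl(t_i+\tfrac32(\tau_i-t_i)\Bigr)+O(\varepsilon n).$$
By (4),
$$t_i+\tfrac32(\tau_i-t_i)\le\tfrac65\tau_i+\tfrac1{10}\bigl(|K_i|-3\tau_i\bigr)+\tfrac12 .$$
The pairs and singletons supply the remaining load in the blocks, so $\sum_i(|K_i|-3\tau_i)\le2w_2$. The total is therefore at most $\frac65(w_1+w_2+w_3)+O(\varepsilon n)$. Together with (3), this proves Theorem 3.3.

Four lemmas remain. Two vertices are *partners* if they lie in a common triangle.

**Lemma 5.1.** For every $L\ge12$ and $\varepsilon>0$ there is a number $f(L,\varepsilon)>L$ with the following property. Any $\varepsilon n$ disjoint triangles, each containing a vertex with more than $f(L,\varepsilon)$ partners, include a sliding sequence of length $L$.

*Proof.* Mark one such vertex in each triangle. By double counting, some vertex $u$ is a partner of at least $\varepsilon f(L,\varepsilon)$ marked vertices. Keep their triangles, except one containing $u$. Write them as $T_i=\{a_i,b_i,c_i\}$ with $a_i$ marked.

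If $f$ is large enough, Ramsey's theorem gives $L$ of these triangles such that the adjacency pattern between $T_i$ and $T_j$ is the same for all $i<j$. The pattern joins no two equal letters, since $H$ has no $K_4$.

If a vertex of $T_j$ has two neighbours in $T_i$, then the sequence is sliding. Otherwise, by (2), the pattern is a perfect matching. After renaming, its edges are $a_ib_j$, $b_ic_j$, $c_ia_j$ for $i<j$. We show that this is impossible. By (2),

> (∗) a vertex adjacent to both ends of an edge between $T_i$ and $T_j$ is adjacent, for each $i<m<j$, to the vertex of $T_m$ with the third letter.

The vertex $u$ is adjacent to every $a_i$. Suppose that $u$ is adjacent to $b_l$ for some $l\ge4$. Then (∗) for $a_1b_l$ makes it adjacent to $c_2$ and $c_3$, and (∗) for $c_2a_{12}$ makes it adjacent to $b_3$. So $u$ is complete to $T_3$, a contradiction. Nor is $u$ adjacent to $c_9$, since (∗) for $c_9a_{12}$ would make it adjacent to $b_{10}$.

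Take a triangle $\{u,a_8,w\}$. None of $b_4,\dots,b_7,c_9$ is adjacent to $u$ or $a_8$, so all are adjacent to $w$. Now (∗) for $b_4c_9$ makes $w$ adjacent to $a_5$ and $a_6$. Then (∗) for $a_5b_7$ makes it adjacent to $c_6$. So $w$ is complete to $T_6$, a contradiction. ∎

**Lemma 5.2.** The partition described in Step 1 exists.

*Proof.* Put $D_0=L$ and $D_{i+1}=f(2D_i+3,\varepsilon)$. For some $i<\lceil1/\varepsilon\rceil$, at most $\varepsilon n$ vertices have a number of partners in $(D_i,D_{i+1}]$. Delete them and put $D=D_i$. Call a vertex *thin* if it had at most $D$ partners in $H$, and *thick* if it had more than $D_{i+1}$.

By Lemma 5.1, any $\varepsilon n$ disjoint triangles that each have a thick vertex include a sliding sequence of length $2D+3$. The middle triangle of such a sequence has no thin vertex. So a maximal family of disjoint triangles with both a thin and a thick vertex has fewer than $\varepsilon n$ members. Delete their vertices. Now every triangle is entirely thin or entirely thick.

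If there is no thin triangle, put all vertices in $W$. Otherwise fix a thin triangle $T_0$ and delete all vertices of the triangles that meet it. Their number is bounded in terms of $D$. Every remaining thin vertex has exactly one neighbour in $T_0$, and adjacent thin vertices have different ones. Use this neighbour as a *label* in $\mathbb Z_3$.

Let $\mathcal T$ be the set of remaining thin triangles. Two of its members are *far* if no member meets both. Each is far from all but at most $\Delta$ members, where $\Delta$ depends only on $D$.

If $T$ and $T'$ are far, no vertex of one has two neighbours in the other. So the edges between them form a perfect matching that joins different labels. Write $T<T'$ if it joins label $\ell$ of $T$ to label $\ell+1$ of $T'$ for each $\ell$. Exactly one of $T<T'$ and $T'<T$ holds.

This relation is transitive on pairwise far triangles. Indeed, $T<T'<T''<T$ would give a triangle meeting all three.

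Let $r(T)$ be the number of $T''$ with $T''<T$. Transitivity shows that
$$r(T_p)\ge r(T_1)+p-1-\Delta\quad\text{for pairwise far }T_1<\dots<T_p.\tag{5}$$
If $T$ and $T'$ share a vertex, that vertex determines their relation to any triangle far from both. Hence $|r(T)-r(T')|\le\Delta$. We draw two conclusions.

- If $r(T')>r(T)+2\Delta$, then $T$ and $T'$ are far, and (5) gives $T<T'$.
- By (5), the number of triangles with $r$ in an interval of length $2\Delta$ is at most $\Delta(3\Delta+1)$.

Give each vertex of $\bigcup\mathcal T$ the value $r(T)$ of one triangle containing it. Sort these vertices by value and cut them into at most $2/\varepsilon$ consecutive blocks of size at most $\varepsilon n$. At each cut, let $\rho$ be the last value before it, and delete the vertices with value in $[\rho,\rho+2\Delta]$. The number deleted does not grow with $n$, so we have deleted at most $5\varepsilon n$ vertices in all.

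Vertices in different blocks now have values more than $2\Delta$ apart. With $K_i^\ell$ the vertices of label $\ell$ in $K_i$, this gives (a). It follows from (a) that no triangle meets two blocks. Remove from the blocks the vertices that no longer lie in a triangle, and let $W$ consist of all undeleted vertices outside the blocks. Then (b) holds. Every triangle in $W$ is thick, so (c) holds.

For (d), let $u\in W$ have a neighbour $v\in K_i^\ell$. Suppose that $u$ misses a vertex of $K_j^\ell$ and a vertex of $K_g^\ell$, where $g<i<j$. Each of these lies in a triangle of its block, and $u$ has a neighbour in both triangles.

By (b), $u$ and $v$ have no common neighbour. So by (a), the neighbour in $K_j$ has label $\ell+2$ and the neighbour in $K_g$ has label $\ell+1$. These two vertices are adjacent and form a triangle with $u$, contrary to (b). ∎

The next proof combines the classical splitting of a graph along Euler tours with random choices on short trails. Chekuri, Vondrák and Zenklusen [CVZ11] use similar random choices to round matchings.

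**Lemma 5.3.** The family $\mathcal C$ described in Step 3 exists.

*Proof.* Call edges and half-edges *elements*. There are at most $bn$ of them. We use two observations.

First, trails with more than $\lambda$ elements can be cut into pieces with at most $\lambda$ elements by deleting at most a $2/\lambda$ fraction of their elements. This removes at most $2\varepsilon n$ elements in all.

Second, choose a random subset of each piece independently. The number chosen from a kind $Z$ has variance at most $\lambda|Z|$. By the Cauchy–Schwarz inequality, the absolute deviations from the means, summed over all kinds, have expectation at most $\sqrt{\lambda dbn}\le\varepsilon n$.

Attach all half-edges to an extra vertex and take an Eulerian orientation. Remove the extra vertex, and split each vertex of $W$ into an in-vertex and an out-vertex. We obtain a bipartite multigraph with half-edges in which all degrees are $b/2$.

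Pair up the elements at each vertex, leaving one over if their number is odd. This partitions the elements into trails, and the closed trails have even length. Cut the long trails. In each piece, keep either the odd-numbered or the even-numbered elements, according to a fair coin.

This halves the bound on the maximum degree. For some outcome, it also halves the size of every kind up to a total error $O(\varepsilon n)$. Repeat until the maximum degree is at most one. Earlier errors are halved in each round, so we end with a set $F$ satisfying
$$\sum_Z\bigl||F\cap Z|-2|Z|/b\bigr|=O(\varepsilon n).$$
In $M$, the set $F$ has maximum degree at most two. Cut its long components, which preserves the displayed estimate. Counting degrees shows that all but $O(\varepsilon n)$ vertices have degree two in $F$.

Now choose independently in each component.

- In a path or an even cycle, take one of the two alternating halves at random.
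- In an odd cycle of length $p\ge5$, take a random rotation of an edge cover with $(p+1)/2$ edges.
- In a cycle of length three, take the triangle itself with probability $1/4$, and two random edges otherwise.

Every vertex of degree two is covered. Every half-edge of $F$ is chosen with probability $1/2$, and every edge with probability at least $1/2$.

The expected number of edges and triangles chosen in a component is at most $3/5$ of its number of edges. Indeed, $(p+1)/2\le3p/5$ for $p\ge5$, and a cycle of length three contributes $7/4\le9/5$. The total number chosen has variance at most $\lambda bn$. By this and the second observation, some outcome satisfies (i)–(iii). ∎

In the last lemma, adjacency again refers to the claw-free graph.

**Lemma 5.4.** Let $G$ be an $n$-vertex claw-free graph whose vertex set is partitioned into three cliques. If $G$ has a fractional triad packing of weight $\tau$, then $6\tau\le5\nu(G)+n$.

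*Proof.* The inequality is additive over the parts in Theorem 2.3. So we may assume that $G$ is a thickening of one of the trigraphs $J$ listed there. Write $\nu=\nu(G)$. Each of the three cliques has at least $\tau$ vertices, so it suffices to prove $\nu\ge3\tau/5$.

*It also suffices to prove $\nu>\tau-1$.* To see this, we may assume $\tau>\nu\ge1$. Each clique then has at least $\nu+1$ vertices, so $n\ge3\nu+3$. Also $6\tau<6\nu+6$. The inequality follows unless $\nu=1$ and $n=6$.

In that case, view the triads as points of $\{0,1\}^3$. No two are antipodal, and the coordinatewise majority of three triads is a triad. If some vertex lies in every triad, then $\tau\le1$. Otherwise, up to symmetry, $000$, $011$ and $101$ are triads. Hence so is $001$, and there are no others. Every triad then has at least two vertices in $001$, so $\tau\le3/2$, which suffices.

The packing gives weights on the triads of $J$. These obey a *capacity* $|I(v)|$ on the triads containing a vertex $v$, and a capacity $\mu_{uv}$ on those containing a semiadjacent pair $uv$. Conversely, integer weights that obey these capacities give disjoint triads of $G$. We use the $\mu_{uv}$ disjoint non-edges for the triads containing $uv$, and arbitrary unused vertices otherwise.

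*Case 1: $\mathcal{TC}_1$.* Scale the packing to weight $t=\lfloor\tau\rfloor$, and let $x_e$ be the load of an edge $e$ of the bipartite graph. Then $x_e\le|I(e)|$, and the loads sum to $t$ at each of the three centres. At any other vertex they sum to at most $t$, or to at most $t+\mu_{ef}$ if its two edges $e,f$ are semiadjacent.

This system has an integer solution, which we view as a multigraph. At a vertex of degree $t+j$ with $j>0$, detach $j$ copies of one of its two edges and give them new pendant ends. The multigraph now splits into $t$ matchings, each covering the three centres. They are triads of $J$ that obey the capacities. Thus $\nu\ge\lfloor\tau\rfloor$.

*Case 2: $\mathcal{TC}_2$.* By Lemma 2.1, we may work in the circular interval graph $G^\circ$. Delete its vertices that lie in no triad. Order the cliques $A,B,C$, and the vertices within them, clockwise.

An arc containing $a\in A$ and $b\in B$ cannot contain all of $C$, so it contains the clockwise arc from $a$ to $b$. Hence, if $a$ and $b$ are non-adjacent, they remain so when $a$ is moved earlier in $A$ or $b$ is moved later in $B$. The same holds for $(B,C)$ and $(C,A)$.

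For each integer $j$ with $0\le j<\tau$, let $a_j$ be the first vertex of $A$ at which the cumulative load exceeds $j$. Define $b_j$ and $c_j$ likewise. The triads whose $A$-vertex precedes $a_j$ weigh at most $j$. Those whose $B$-vertex is $b_j$ or earlier weigh more than $j$. So some triad has its $A$-vertex at or after $a_j$ and its $B$-vertex at or before $b_j$. Therefore $a_j$ and $b_j$ are non-adjacent.

By symmetry, $\{a_j,b_j,c_j\}$ is a triad. Loads are at most one, so these triads are disjoint, and $\nu\ge\tau$.

*Case 3: $\mathcal{TC}_4$.* Two triads of $J$ share at most one vertex. So the capacity of a semiadjacent pair only bounds the weight of a single triad.

Suppose that each vertex of a triad $T$ lies in another triad. These three other triads are pairwise disjoint, since a common vertex would have two antineighbours in $T$. The antiadjacent pairs between any two of them form a perfect matching. This matching joins different cliques, so it is a cyclic shift of the three cliques, determined by its pair inside $T$.

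It follows that the nine vertices form a $3\times3$ array whose rows and columns are triads, with $T$ as one column. The three cliques label this array as a Latin square.

No other triad meets the array. Indeed, an outside vertex has one antineighbour in each row and each column, and none in its own clique. In a Latin square of order three, this forces its antineighbours in the array to be the three vertices of one clique. A further triad meeting the array would have two vertices outside it. These would have the same three antineighbours in the array, so they would lie together in three triads, which is impossible.

On the six triads of such an array, each vertex constraint involves one row and one column. These constraints are totally unimodular, so nothing is lost there.

Every other triad has a vertex that lies in no further triad. Treat that vertex as a bound on the triad's weight, and the other two vertices as an edge. We obtain a fractional matching problem with integer vertex and edge capacities. It has a half-integral optimum whose nonintegral edges form disjoint odd cycles [Sc03]. Rounding along these cycles keeps at least two thirds of the weight. Thus $\nu\ge2\tau/3$.

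*Case 4: $\mathcal{TC}_3$ or $\mathcal{TC}_5$.* Let $A,B,C$ be the cliques of $J$, and let $p\in A$ and $q\in B$ meet every triad. Scale down the triads containing both $p$ and $q$ so that their weight becomes an integer $j$. This loses less than one.

Divide the triads into three classes: those containing both $p$ and $q$, only $p$, and only $q$. Replace the capacities of $p$, $q$ and the pair $pq$ by the bounds $j$, $|I(p)|-j$ and $|I(q)|-j$ on these classes. The scaled weights satisfy the new bounds, and the new bounds imply the old ones.

The three classes form a laminar family together with the sets of triads through the other vertices of $A\cup B$ and through the other semiadjacent pairs inside $A\cup B$. The sets of triads through the vertices of $C$, and through the semiadjacent pairs meeting $C$, form a second laminar family. So the system has an integer optimum, and $\nu>\tau-1$. ∎

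## 6. Conclusions and Further Research

The colouring gap of claw-free graphs is $6/5$. Our bound is asymptotic, and the constant $C_\varepsilon$ is enormous because of the repeated use of Ramsey's theorem. We have not proved the exact inequality $\chi\le\lceil\frac65\chi_f\rceil$, nor even $\chi\le\frac65\chi_f+O(1)$. In the proof of Theorem 3.1, the multiplicative error comes only from graphs with stability number at most three.

We have not tried to optimise the constant in Theorem 3.2, and it would be interesting to know its best value. A broader problem is to determine the colouring gap of graphs with no induced $K_{1,r}$ for $r\ge4$.

## References

[CJZ25] G. Chen, G. Jing and W. Zang. Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs. *Journal of Combinatorial Optimization* 50 (2025), article 23.

[CO07] M. Chudnovsky and A. Ovetsky. Coloring quasi-line graphs. *Journal of Graph Theory* 54 (2007) 41–50.

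[CS08] M. Chudnovsky and P. Seymour. Claw-free graphs. V. Global structure. *Journal of Combinatorial Theory, Series B* 98 (2008) 1373–1410.

[CS10] M. Chudnovsky and P. Seymour. Claw-free graphs. VI. Colouring. *Journal of Combinatorial Theory, Series B* 100 (2010) 560–572.

[CVZ11] C. Chekuri, J. Vondrák and R. Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. In *Proceedings of SODA 2011*, 1080–1097.

[FKLP10] J. Fiala, M. Kamiński, B. Lidický and D. Paulusma. The $k$-in-a-path problem for claw-free graphs. In *Proceedings of STACS 2010*, 371–382.

[GLS81] M. Grötschel, L. Lovász and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1 (1981) 169–197.

[Ho81] I. Holyer. The NP-completeness of edge-coloring. *SIAM Journal on Computing* 10 (1981) 718–720.

[Ka96] J. Kahn. Asymptotics of the chromatic index for multigraphs. *Journal of Combinatorial Theory, Series B* 68 (1996) 233–254.

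[Ki09] A. D. King. *Claw-free graphs and two conjectures on $\omega$, $\Delta$, and $\chi$.* PhD thesis, McGill University, 2009.

[KR13] A. D. King and B. Reed. Asymptotics of the chromatic number for quasi-line graphs. *Journal of Graph Theory* 73 (2013) 327–341.

[KR15] A. D. King and B. Reed. Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$. *Journal of Graph Theory* 78 (2015) 157–194.

[Lo78] L. Lovász. Kneser's conjecture, chromatic number, and homotopy. *Journal of Combinatorial Theory, Series A* 25 (1978) 319–324.

[Mi80] G. J. Minty. On maximal independent sets of vertices in claw-free graphs. *Journal of Combinatorial Theory, Series B* 28 (1980) 284–304. Corrected by D. Nakamura and A. Tamura, *Journal of the Operations Research Society of Japan* 44 (2001) 194–204.

[NK00] T. Niessen and J. Kind. The round-up property of the fractional chromatic number for proper circular arc graphs. *Journal of Graph Theory* 33 (2000) 256–267.

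[Sc03] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
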